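\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{RMK}[THM]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}\def\F{\mathbb F}
\def\T{\mathbb T}\def\J{\mathbb J}\def\K{\mathbb K}
\def\s{\mathfrak s}\def\ft{\mathfrak t}
\def\cY{\mathcal Y}\def\cH{\mathcal H}\def\cO{\mathcal O}\def\cM{\mathcal M}
\def\cV{\mathcal V}\def\cL{\mathcal L}\def\cB{\mathcal B}\def\cT{\mathcal T}\def\cP{\mathcal P}
\def\bP{\mathbf P}
\def\CFR{\widehat{\mathit{CFR}}}
\DeclareMathOperator{\ind}{ind}

\title[Canonicity of integral lifts of $\widehat{\mathit{HFR}}$]{The polarization class and canonicity of integral lifts in real Heegaard Floer homology}

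\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bonciocat determined when the hat version of real Heegaard Floer homology admits $\Z/2$-gradings and lifts to $\Z$, and proved invariance up to a permutation of the possible choices. We remove this ambiguity: loops of Heegaard moves act trivially on the choices, so each of them is an invariant by itself. We prove Bonciocat's conjectural identification of the polarization class with a $KR$-theoretic pushforward, in both the real and the classical theory, and we compute this class. The pushforward gives a topological description of the sets of choices. Examples show that neither set has a distinguished element in general.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Guth and Manolescu \cite{GM25} associated real Heegaard Floer groups over $\F_2$ to a 3-manifold with a branching involution, and later proved that these groups are natural \cite{GM26}. In the classical theory there is a preferred lift to $\Z$ \cite{OS04,AM25}, and there is an absolute grading by plane fields \cite{HR17}, modeled on the monopole theory \cite{KM07}. Less is known in the real case. Srivastava \cite{Sr26} constructed an absolute $\Z/2$-grading when the branching link is null-homologous in the quotient, and Li and Manolescu \cite{LM26} did the same for framed real monopole Floer homology. Both constructions use the homology class of a Seifert surface.

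The most general result is due to Bonciocat \cite[Thm.~1.6]{Bo26}. He found the exact obstructions to relative $\Z/2$-gradings and to $\Z$-coefficients for the hat complex $\CFR$. When they vanish, each diagram has a torsor of gradings and a torsor of integral lifts, and the whole collection is an invariant up to translation in these torsors. An individual lift is not thereby an invariant, since a loop of Heegaard moves might carry it to another one. He conjectured that this never happens \cite[Rmk.~1.7]{Bo26}. He also asked whether the torsors have a topological description, and whether they have distinguished elements \cite[\S9.1]{Bo26}. Finally, he conjectured that the polarization class, which contains both obstructions, is an Atiyah--Bott--Shapiro pushforward \cite[Conj.~9.2]{Bo26}. In this paper we show that
\begin{list}{$\cdot$}{}
\item loops of Heegaard moves have no monodromy on gradings or lifts, provided that they fix a normal direction at each basepoint, and this proviso is necessary;
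\item the polarization class is the conjectured pushforward, and it is given by an explicit formula in the first Chern class and the triple cup product;
\item the two torsors are those defined by the pushforward, and in general neither has an element preserved by all diffeomorphisms.
\end{list}

The main tool is a Riemann--Roch formula, which expresses the tangent bundle of a symmetric product as the pushforward of a class supported on the universal divisor. A path between the two Lagrangians sweeps out a 1-cycle in the 3-manifold, and we apply the formula along this cycle.

We do not prove that the \emph{isomorphisms} between the integral Floer groups form a transitive system, and we treat only the hat version. Bonciocat's Conjecture~9.2 has a further clause, which asks for the identification at the spectrum level up to contractible choice. We prove the description of gradings and lifts which that clause was meant to provide, but we do not construct the higher homotopies.

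\subsection{Precise formulation of the main results}

\textsc{Setup.} Let $Y$ be a closed connected oriented 3-manifold. Let $\tau$ be an orientation-preserving involution whose fixed set $C$ is a non-empty link, and put $Y'=Y/\tau$. Fix one basepoint $w_i$ on each component of $C$, and a direction $n_i$ normal to $C$ at $w_i$. We write $\cY$ for these data.
\begin{list}{$\cdot$}{}
\item A \emph{diffeomorphism of $\cY$} is an orientation-preserving equivariant diffeomorphism that preserves the set of pairs $(w_i,n_i)$.
\item A \emph{diagram} is an admissible real Heegaard diagram embedded in $Y$, with $n_i$ normal to the Heegaard surface and pointing into $U_\alpha$. As in \cite{Bo26}, we take diagrams to be stabilized enough that their pathspaces are in the stable range. This does not change the complexes.
\item The \emph{Heegaard moves} are real isotopies and handleslides, real (de)stabilizations next to a basepoint, ambient isotopies through diffeomorphisms of $\cY$, and changes of the auxiliary analytic data. Any two diagrams are related by such moves \cite{GM25,GM26}.
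\item We put $A=H^1(Y,\vec w;\Z)^{-\tau^*}$. It has a reduction map to $H^1(Y',C;\F_2)$, and Bonciocat's forms are
\[ F(x,y)=\int_{Y'}x^2y,\qquad Q(x,y)=F(x,y)+F(x,x)F(y,y). \]
\item For a relative real ${\rm Spin}^c$-structure $\s$, we put $\mu_\s(x)=\frac12\int_Yc_1(\s)\,x$ for $x\in A$. This is an integer congruent to $F(x,x)$ mod 2 \cite[\S7]{Bo26}. Let $m(\s)\ge0$ generate $\mu_\s(A)$.
\end{list}

Let $\cT_\s$ be the component of $\s$ in the space of relative real ${\rm Spin}^c$-structures. It is homotopy equivalent to a torus with fundamental group $A$ \cite[\S\S3--4]{Bo26}. Pushing forward the unit along $Y$, using the tautological structure, gives a map
\[ \ind_\s:\cT_\s\to U/O, \]
well defined up to contractible choice \cite[Constr.~9.1]{Bo26}. It represents the index of the family of real Dirac operators. On the other hand, a diagram $\cH$ has a pathspace $\cP(\cH,\s)$ with a highly connected map to $\cT_\s$, and a polarization map $\theta:\cP(\cH,\s)\to U/O$. We recall both in \S\ref{sec:pol}.

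Write $\mu$ for the Maslov class in $H^1(U/O;\Z)=\Z$, and $w_2$ for the nonzero element of $H^2(U/O;\F_2)=\F_2$.

\begin{DEF}
Let $X$ be connected and let $\vartheta:X\to U/O$ be a map.
\begin{list}{$\cdot$}{}
\item $\J(\vartheta)$ is the set of components of the pullback of the universal cover of $U/O$. It is a transitive $\Z$-set.
\item Let $\tilde X\to X$ be the bundle with fiber $B\Z/2$ classified by $\vartheta^*w_2$. A \emph{twisted coefficient system} is a local system of finitely generated free abelian groups on $\tilde X$, whose monodromy around the essential loop in the fiber is $-1$. We write $\cM(\vartheta)$ for the set of isomorphism classes of such systems, and $\cO(\vartheta)\subset\cM(\vartheta)$ for those of rank one.
\end{list}
For the polarization map of a diagram we write $\J(\cH,\s)$, $\cM(\cH,\s)$ and $\cO(\cH,\s)$.
\end{DEF}

The abstract $\Z/2$-gradings of \cite{Bo26} are the $\Z$-equivariant maps $\J(\cH,\s)\to\Z/2$, and the abstract $\Z$-lifts are the elements of $\cO(\cH,\s)$; see \S\ref{sec:prf}. Each Heegaard move induces bijections of these sets.

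\begin{THM}[Main result]\label{thm:main}
Let $\s$ be any relative real ${\rm Spin}^c$-structure on $\cY$.
\begin{enumerate}
\item[(i)] All sequences of Heegaard moves from $\cH$ to $\cH'$ induce the same bijections $\J(\cH,\s)\to\J(\cH',\s)$ and $\cM(\cH,\s)\to\cM(\cH',\s)$. So there are well-defined sets $\J(\cY,\s)$ and $\cO(\cY,\s)\subset\cM(\cY,\s)$.
\item[(ii)] There are bijections
\[ \J(\cY,\s)\cong\J(\ind_\s),\qquad \cM(\cY,\s)\cong\cM(\ind_\s),\qquad\cO(\cY,\s)\cong\cO(\ind_\s), \]
which commute with the diffeomorphisms of $\cY$ and with the actions of $\Z$ and ${\rm Hom}(A,\Z/2)$. The set $\J(\cY,\s)$ is a torsor over $\Z/m(\s)$.
\item[(iii)] The complex $\CFR(\cY,\s;\F_2)$, and the complex $\CFR(\cY,\s;N)$ for each $N\in\cM(\cY,\s)$, are absolutely graded by $\J(\cY,\s)$. Their graded chain homotopy types are independent of the diagram.
\end{enumerate}
In particular, if $F(x,x)=0$ for all $x$, then each of the two $\Z/2$-gradings is an invariant. If $Q=0$, then each of the $2^{{\rm rk}\,A}$ integral lifts is an invariant.
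\end{THM}

\begin{RMK}
The set $\cM(\cY,\s)$ is never empty, so part (iii) gives integral invariants even when $Q\ne0$. Indeed, a twisted system is a projective representation of $A$ with commutator $(-1)^Q$. If $Q$ has rank $2h$, choose a basis of $A$ containing $h$ symplectic pairs, with the other elements in the radical of $Q$. Representing each pair by two anticommuting matrices in $GL_2(\Z)$ gives a system of rank $2^h$. The use of such coefficients goes back to Rezchikov \cite{Re19}; see also \cite[\S5.2]{Bo26}.
\end{RMK}

A basis $x_1,\dots,x_r$ of $A$ identifies $\cT_\s$ with $(S^1)^r$ up to homotopy. Let $t_i\in KO^1(\cT_\s)$ be pulled back from the generator on the $i$-th circle, and let $\eta\in KO^{-1}({\rm pt})$ be the nonzero element.

\begin{THM}[The polarization class]\label{thm:pol}
For every real Heegaard diagram, $\theta$ and $\ind_\s$ define the same class in $KO^1(P)$ for every finite complex $P$ mapping to $\cP(\cH,\s)$. The corresponding statement holds in classical Heegaard Floer theory, already in $KU^1(P)$. Moreover,
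\begin{equation}\label{eq:formula}
\ind_\s=\sum_i\mu_\s(x_i)\,t_i+\eta\sum_{i<j}F(x_i,x_j)\,t_it_j+\eta^2\sum_{i<j<k}\Big(\int_{Y'}x_ix_jx_k\Big)t_it_jt_k .
\end{equation}
\end{THM}

\begin{COR}\label{cor:frame}
The polarization class of the stable pathspace vanishes if and only if $\mu_\s=0$ and $\int_{Y'}xyz=0$ mod $2$ for all $x,y,z\in A$.
\end{COR}

The linear term of \eqref{eq:formula} also follows from the index formula of \cite[\S2.3]{GM25}, and the quadratic term is equivalent to Bonciocat's calculation of $w_2$. The cubic term is a new obstruction. For a local unknot in $Y'=T^3$, for instance, $F$ vanishes but the cubic term does not. Polarization data of symmetric products were used earlier by Large \cite{La19} to compare a 3-manifold with a double cover. On the gauge-theoretic side, Baraglia \cite{Ba25a,Ba25b} has studied the $KR$-index of Dirac operators parametrized by the Jacobian.

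Our last result shows that Theorem~\ref{thm:main} cannot be strengthened by singling out a preferred choice.

\begin{THM}[Sharpness]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] There is a pair $(\cY,\s)$ with $F=0$, $A\cong\Z$ and $c_1(\s)$ torsion, together with a diffeomorphism that preserves $\s$ and exchanges the two integral lifts.
\item[(ii)] There is a pair $(\cY,\s)$ with $F=0$, together with a diffeomorphism that preserves $\s$, is the identity near $C$, and exchanges the two $\Z/2$-gradings.
\item[(iii)] Suppose that $C$ is a knot and $Q=0$. A loop of moves in which $n_1$ is allowed to make one full turn about $C$ translates $\cO(\cH,\s)$ by $x\mapsto F(x,x)$. This character can be nonzero.
\end{enumerate}
\end{THM}

Part (ii) shows that some auxiliary choice, such as the Seifert class in \cite{Sr26}, is needed to fix a $\Z/2$-grading of the complexes. Part (iii) contrasts with the theory over $\F_2$, where a basepoint alone suffices for naturality \cite{GM26}.

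\subsection{Outline of the paper}
In \S\ref{sec:kr} we fix conventions for pushforwards and prove the Riemann--Roch formula. In \S\ref{sec:pol} we prove Theorem~\ref{thm:pol}. In \S\ref{sec:fam} we show that $\theta$ and $\ind$ still have the same classes $\mu$ and $w_2$ when the diagram varies through Heegaard moves. Theorem~\ref{thm:main} is deduced in \S\ref{sec:prf}, and \S\ref{sec:ex} contains the examples for Theorem~\ref{thm:sharp}.

\section{Pushforwards in $KR$-theory}\label{sec:kr}

In this section we list the formal properties of pushforwards that we need, and we calculate the pushforward of a class supported on a divisor. Everything remains valid if involutions are ignored and $KR$ is replaced by $KU$.

\subsection{Conventions}
Give $I=[-1,1]$ the involution $t\mapsto-t$. For a compact space $P$ with involution, put
\[ \K(P)=KR(P\times I,P\times\partial I)=KR_c(P\times i\R). \]
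Suppose that the involution on $P$ is trivial. A Real bundle on $P\times I$ which is trivialized at the ends is then a real bundle on $P$ together with a trivialization of its complexification. Thus $\K(P)=[P,U/O]=KO^1(P)$. Multiplication by $\eta$, which is induced by $U/O\to BO$, is restriction to $t=0$, and $w_2(\vartheta)=w_2(\eta\vartheta)$. If involutions are ignored, then $\K(P)$ becomes $KU^1(P)$. Both groups vanish for a point, and the forgetful map $KO^1(S^1)\to KU^1(S^1)=\Z$ is an isomorphism. We use it to fix the sign of $\mu$.

A real ${\rm Spin}^c$-structure on a 3-manifold $X$ gives a $KR$ Thom class for $TX\oplus\R$ \cite{ABS64,At66}. For a family of such manifolds over $P$, possibly open, a fiberwise embedding in $\C^N\times i\R$ gives a pushforward $p^\s_!:KR_c(X)\to\K(P)$. We use the convention in which $p_!$ is the index of the Dirac operator. It has the following standard properties.
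\begin{enumerate}
\item[(a)] It commutes with base change and with extension by zero from open subsets. For a Real line bundle $L$ we have $p_!^{\s\otimes L}(\xi)=p^\s_!(L\xi)$.
\item[(b)] A nowhere zero vector field $V$ with $\tau_*V=-V$ defines a structure $\s_V$ with spinor bundle $\C\oplus V^\perp$, and $\s_{-V}=\s_V\otimes(V^\perp)^{-1}$. Suppose that $V$ is positively transverse to the fibers of an equivariant submersion $\pi:X\to P\times S^1$, where $S^1$ carries a reflection. Then $p_!^{\s_V}=\int_{S^1}\circ\,\pi_!$, where $\pi_!$ uses the complex orientation of the fibers, with Koszul complexes as Thom classes. On classes supported in an invariant open arc, $\int_{S^1}$ is the identity of $\K(P)$.
\item[(c)] Let $f:X\to i\R$ be equivariant, and fiberwise transverse to $0$ near the support of $\xi$. Then $\eta\,p_!(\xi)$ is the pushforward of $\xi$ along $f^{-1}(0)$. To see this, use $f$ as the last coordinate of the embedding.
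\end{enumerate}

\subsection{Riemann--Roch for divisors}
A \emph{family of curves} over a compact space $B$ with involution is an equivariant map $\pi:\cV\to B$ with charts onto open subsets of $B\times\C$. We require the transition maps to be holomorphic and the involution to be antiholomorphic. Here \emph{holomorphic} means continuous, and holomorphic on each fiber. The fibers need not be compact. A \emph{divisor} $D$ is a compact invariant subspace, finite on each fiber, which is locally cut out by one holomorphic function and is counted with multiplicity. Let $s$ be the canonical section of $O(D)$. If $E$ is a Real holomorphic line bundle on $\cV$, then $W=\pi_*(E(D)|_D)$ is a Real vector bundle on $B$.

\begin{LEM}\label{lem:rr}
We have $\pi_![E\xrightarrow{s}E(D)]=[W]$ in $KR(B)$.
\end{LEM}

\begin{proof}
We compare two resolutions, following Atiyah and Hirzebruch \cite{AH62}. We may shrink $\cV$ to any neighborhood of $D$. Locally on $B$, such a neighborhood is a disjoint union of charts, so it embeds holomorphically in $B\times\C$. Multiply these embeddings by a partition of unity on $B$ and adjoin their conjugates. This gives an equivariant holomorphic embedding $e:\cV\to B\times\C^N$.

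Holomorphic left inverses of $de$ exist locally on $B$ and form a convex set. So there is a global equivariant one; let $\nu$ be its kernel. The map $(y,u)\mapsto e(y)+u$ identifies a neighborhood of $D$ in $\nu$ holomorphically with an open subset of $B\times\C^N$. By definition, the left side of the formula times the Bott class of $\C^N$ is the extension by zero of
\[ K'=\Lambda^*\nu^*\otimes[E\xrightarrow{s}E(D)]. \]

The coordinates $z_1,\dots,z_N$ act on $W$ by commuting endomorphisms $T_1,\dots,T_N$, whose joint spectrum is $e(D)$. Let $K''$ be the Koszul complex of the operators $z_j-T_j$ on $W$, regarded as a complex of bundles on $B\times\C^N$. It is exact away from $e(D)$. Scaling the $T_j$ to zero shows that it represents $[W]$ times the Bott class.

At each point of $e(D)$, both $K'$ and $K''$ are free resolutions of $E(D)|_D$ over the ring of germs of holomorphic functions. Indeed, division with remainder by the fiber coordinates of $\nu$, by $s$, and by $z_j-T_j$ is given by Cauchy integrals, so it is valid with continuous parameters. Hence near each point there is a chain homotopy equivalence $K''\to K'$ covering the identity of $E(D)|_D$. Any two such maps are locally chain homotopic, so they induce the same isomorphism on the homology of the fibers at each point. Patch them with a partition of unity and average over the involution. The result is a Real chain map near $e(D)$ which is a quasi-isomorphism on every fiber. Therefore $[K']=[K'']$.
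\end{proof}

\section{The polarization class}\label{sec:pol}

In this section the diagram is fixed. It may be real or classical; in the classical case the involutions are to be ignored.

\subsection{Paths and ${\rm Spin}^c$-structures}
Let $\Sigma^\circ=\Sigma\setminus\vec w$ and $M={\rm Sym}^d\Sigma^\circ$, so that
\[ T_DM=H^0(O(D)|_D). \]
Let $\widehat\cP$ be the space of paths $I\to M$ from $\T_\alpha$ to $\T_\beta$. It has an involution, which reverses a path and applies $\tau$. The fixed set $\cP$ is the pathspace of the Lagrangian pair $(\T_\alpha,M^\tau)$, and its components are the spaces $\cP(\cH,\s)$.

A \emph{family of paths} is an equivariant map $\gamma:P\to\widehat\cP$ from a finite complex with involution. It gives a Real bundle $\gamma^*TM$ on $P\times I$. This bundle is trivialized at $t=-1$ by tangent vectors to the $\alpha$-curves, and at $t=1$ by the corresponding tangent vectors to the $\beta$-curves. We put
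\[ \theta(\gamma)=[\gamma^*TM]-[\C^d]\in\K(P). \]
If the involution on $P$ is trivial, this is the polarization class of $(\T_\alpha,M^\tau)$. In the classical case it lies in $KU^1(P)$, and its image under $U\to U/O$ is the polarization class of $(\T_\alpha,\T_\beta)$.

Let $V$ be an upward gradient-like vector field for the diagram, with $\tau_*V=-V$, which equals $\partial_t$ on a collar $\Sigma\times I$. Place the divisor $\gamma(t)$ in $\Sigma\times\{t\}$, and continue the endpoints along flow lines to the critical points of index 1 and 2. This gives a family of 1-chains $\Gamma$. Away from the critical points it defines a line bundle $O(\Gamma)$ with a section vanishing on $\Gamma$; on the collar this is pulled back from the universal divisor. Let $\Gamma_w$ be the union of the flow lines through $\vec w$. The structure
\[ \ft_\gamma=\s_V\otimes O(\Gamma-\Gamma_w) \]
extends over the critical points, uniquely up to contractible choice. At $w_i$ it equals $\s_{-V}=\s_{n_i}$.

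This is the map from paths to relative ${\rm Spin}^c$-structures of \cite[\S4.3]{Bo26}, up to a choice of convention which can only conjugate $\ft_\gamma$ and change the sign of our classes in $KO^1$. It is shown there that this map is compatible with Heegaard moves and that its connectivity tends to infinity under stabilization, in both the real and classical cases. We put
\[ \ind(\gamma)=p_!^{\ft_\gamma}(1)\in\K(P). \]

\subsection{Comparison with the pushforward}

\begin{PROP}\label{prop:rel}
For any two families of paths $\gamma,\gamma_0$ over $P$, we have
\[ \theta(\gamma)-\theta(\gamma_0)=\ind(\gamma)-\ind(\gamma_0). \]
\end{PROP}

\begin{proof}
\emph{Step 1: removing the critical points.} We may assume that the curves are real-analytic, so that a neighborhood of $\alpha_i$ in $\Sigma$ is conformally a round annulus. Extend its rotations over the 2-handle attached along $\alpha_i$. Use coordinates $(\zeta,u)\in\C\times\R$ on the handle in which the rotations act on $\zeta$, and $V=(\zeta,-u)$ near the axis. All choices in the handle will be rotation-invariant. On the $\beta$-side we make the symmetric choices.

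Inside the handle, $\Gamma$ is the segment from the origin to a point $x\in\alpha_i$. Prolong it backwards along the half-axis $\lambda=\{\zeta=0,\ u\ge0\}$, and round the corner. Doing this in every handle gives a family $\Gamma'$. It lies in the open manifold $X\subset Y$ formed by $\Sigma^\circ\times I$ and the handles, and it leaves $X$ along the half-axes, in a way that is independent of $\gamma$. Change $V$ in a thin neighborhood of $\lambda$ to a field $V'=(\zeta,\psi)$ with $\psi>0$ on the axis. Then $V'$ has no zeros in $X$.

The structures $\ft_\gamma|_X$ and $\s_{V'}\otimes O(\Gamma')$ agree outside a neighborhood of the half-axes. Since $X$ deformation retracts onto this region, they are isomorphic. The line bundle $\cL=O(\Gamma'-\Gamma'_0)$ is trivialized outside a compact subset of $X$ by the ratio of the two sections, so it extends over $Y$. It agrees with $O(\Gamma-\Gamma_0)$ away from small balls about the critical points, and therefore $\ft_\gamma=\ft_{\gamma_0}\otimes\cL$. By property (a),
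\begin{equation}\label{eq:diff}
\ind(\gamma)-\ind(\gamma_0)=p_!^{\ft_{\gamma_0}}(\cL-1)=p_!^{\s_{V'}}\big([O(\Gamma')]-[O(\Gamma'_0)]\big).
\end{equation}
The last class is compactly supported in $P\times X$.

\emph{Step 2: a family of curves.} Parametrize the arcs of $\Gamma'$ in the handles by $1\le|t|\le2$. Identify a tube about each arc with the product of this interval and a disk in $\Sigma$ about the endpoint of the arc. Together with the collar, the tubes form a family of curves $\cV\to P\times[-2,2]$, in which $\Gamma'$ is a divisor $D$. We arrange that near $|t|=2$ the fibers are round disks perpendicular to the axis, with their rotation-invariant complex structure. Then $\cV$ agrees there with the corresponding family $\cV_0$ for $\gamma_0$.

Write $\s_{V'}=\s_{\partial_t}\otimes E$ on $\cV$. The line bundle $E$ is trivial on the collar. On each tube we identify it with the pullback of its restriction to the core, so that it is holomorphic. The bundle $W=\pi_*(E(D)|_D)$ is then $\gamma^*TM$ for $|t|\le1$. For $|t|\ge1$ it is the sum of the lines $\nu_i\otimes E$, where $\nu_i$ is the normal bundle of the $i$-th arc.

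At $t=-2$ we have $V'=-\partial_t$ on the core. By property (b), $E=\nu_i^{-1}$ there, so $\nu_i\otimes E$ has a canonical trivialization, which is invariant under rotation. Transport it along the arc to $t=-1$. We obtain a rotation-invariant trivialization of $T\Sigma|_{\alpha_i}$, which must be a constant multiple of the tangent framing of $\alpha_i$. The same holds on the $\beta$-side. Hence the difference $[W]-[W_0]$, formed using the identification at $|t|=2$, equals $\theta(\gamma)-\theta(\gamma_0)$.

\emph{Step 3: closing up.} Attach a second copy of $\cV_0$ to $P\times X$ along the disks at $|t|=2$, traversed in the opposite direction. Give this copy the structure $\s_{\partial_t}\otimes E$, where $t$ now runs around the resulting circle. Then $\Gamma'$ and $\Gamma'_0$ close up to compact families $\hat\Gamma$ and $\hat\Gamma_0$. The class in \eqref{eq:diff} extends by zero to
\[ [O\to O(\hat\Gamma)]-[O\to O(\hat\Gamma_0)]. \]
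The two terms are supported in $\cV\cup\cV_0$ and $\cV_0\cup\cV_0$, which are families of curves over $P\times S^1$. By properties (a) and (b) and Lemma~\ref{lem:rr}, the pushforward is
\[ \int_{S^1}\big([W\cup W_0]-[W_0\cup W_0]\big). \]
The integrand is the extension by zero of $[W]-[W_0]$ from $P\times(-2,2)$. So the integral equals $\theta(\gamma)-\theta(\gamma_0)$ by Step 2.
\end{proof}

Take $\gamma_0$ to be the constant family at one real path, or at any path in the classical case. Then $\theta(\gamma_0)$ and $\ind(\gamma_0)$ are pulled back from $\K({\rm pt})=0$, and we obtain
\begin{equation}\label{eq:abs}
\theta(\gamma)=\ind(\gamma).
\end{equation}
This proves the first two assertions of Theorem~\ref{thm:pol}. Since $P$ may have a nontrivial involution, it also covers the $C_2$-equivariant class considered in \cite[Rmk.~9.3]{Bo26}.

\subsection{Calculation of the pushforward}
Consider a bundle of closed real 3-manifolds over $P$ with a fiberwise real ${\rm Spin}^c$-structure, where $P$ has trivial involution. Let $u_1,\dots,u_r$ be maps from the total space to $U(1)$ with $u_j\circ\tau=\bar u_j$. Assume that the surfaces $S_j=u_j^{-1}(-1)$ are cut out transversely and are in general position in each fiber. Let $\cL_j$ be the Real line bundle obtained by multiplying the total space by a circle and using $u_j$ as a clutching function.

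\begin{LEM}\label{lem:loc}
In $KO^1((S^1)^r\times P)$ we have
\[ p_!(\cL_1\cdots\cL_r)=\sum_{J\subset\{1,\dots,r\}}\pm\,t_J\,[S_J]. \]
Here $t_J=\prod_{j\in J}t_j$, and $[S_J]\in KO^{1-|J|}(P)$ is the pushforward of $1$ along $S_J=\bigcap_{j\in J}S_j$. For $|J|\le1$ the sign is $+$, with a suitable sign for the generators $t_j$.
\end{LEM}

\begin{proof}
The class $\cL_j-1$ is pulled back by $u_j$ from the Bott class in $\widetilde{KR}(S^1\wedge U(1))$. The latter is the product of $t_j$ and the Thom class of the point $-1\in U(1)$. So $\cL_j-1$ is $t_j$ times the Thom class of $S_j$. Now expand $\prod_j(1+(\cL_j-1))$ and push forward.
\end{proof}

\begin{proof}[Proof of \eqref{eq:formula} and of Corollary~\ref{cor:frame}]
Represent $x_j$ by a map $u_j$ that equals $1$ near $C$. The tautological structure over $\cT_\s$ is then $\s\otimes\cL_1\cdots\cL_r$. The involution is free on each $S_j$, and the quotient surface is dual to $x_j$ mod 2. We put the quotients in general position and apply Lemma~\ref{lem:loc} with $P$ a point.

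The term $J=\emptyset$ lies in $KO^1({\rm pt})=0$, and $S_J$ is empty for $|J|\ge4$. For $J=\{i\}$ we get the index of the Dirac operator on $S_i$, which is $\mu_\s(x_i)$. For $J=\{i,j,k\}$, the set $S_J$ consists of free orbits, and their number is $\int_{Y'}x_ix_jx_k$ mod 2. Each orbit contributes the realification of a generator of $KU^{-2}({\rm pt})$, which is $\eta^2$.

For $J=\{i,j\}$ write $[S_J]=q_{ij}\eta$. We have $\eta t_i=\ell_i-1$, where $\ell_i$ is the M\"obius bundle on the $i$-th circle. So the Whitney formula gives
\[ w_2(\ind_\s)(x_i,x_j)=\mu_\s(x_i)\mu_\s(x_j)+q_{ij}. \]
By \eqref{eq:abs} and \cite[\S6]{Bo26}, the left side is $Q(x_i,x_j)$. Hence $q_{ij}=F(x_i,x_j)$.

The $t_J$ form a basis of $KO^*(\cT_\s)$ over $KO^*({\rm pt})$. The corollary follows, because $F(x,y)=\int x^2y$ and $\mu_\s(x)\equiv\int x^3$ are the values of the triple product with repeated arguments.
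\end{proof}

\section{Families of Heegaard diagrams}\label{sec:fam}

In this section we let the diagram vary. Let $\cB$ be the graph whose vertices are the pairs $(\cH,\s)$. It has an edge for each Heegaard move, and an edge from $(\cH,\s)$ to $(\phi\cH,\phi\s)$ for each diffeomorphism $\phi$ of $\cY$. There is a bundle over $\cB$ with fiber $\cY$, which is trivialized along the Heegaard moves and is glued by $\phi$ along the other edges.

Along an edge which is not a stabilization, the data $(\Sigma,M,\T_\alpha)$ vary continuously. For a handleslide we use Perutz's Hamiltonian isotopy \cite{Pe08}, as in \cite{GM25,Bo26}. A stabilization takes place in a small ball about a basepoint. It sends a path $\gamma$ which avoids this ball to $\gamma+\mathbf e$, where $\mathbf e$ is the new intersection point. Over such an edge we use the mapping cylinder of this map. In this way the spaces $\cP(\cH,\s)$ form a space $\bP$ over $\cB$, and the classical pathspaces form a space $\widehat\bP$. In the stable range, both behave like fibrations on homotopy groups of low degree.

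The polarization maps extend over $\bP$ and $\widehat\bP$. At a stabilization they gain a summand which is a pair of transverse Lagrangian subspaces, and we trivialize it using the contractibility of the space of such pairs. The structures $\ft_\gamma$ also extend \cite[\S4.3]{Bo26}. On the collar they are always given by $\s_V\otimes O(\Gamma-\Gamma_w)$, and on each handlebody they depend only on the corresponding endpoint of $\gamma$. So $\ind$ is defined on both spaces.

\begin{PROP}\label{prop:fam}
On $\bP$ we have $\mu(\theta)=\mu(\ind)$ and $w_2(\theta)=w_2(\ind)$.
\end{PROP}

We first deal with a minor technical point. Lemma~\ref{lem:rr} concerns divisors of locally constant degree, whereas a stabilization adds points. Over a finite subgraph, we correct this by adding to $\Sigma$ a disjoint copy of $\C$, which carries a conjugation-invariant divisor of \emph{spare points} of complementary degree. Along a stabilization edge, we move one real spare point, or one conjugate pair, away from the others. We then identify small disks about these points with small disks about the points of $\mathbf e$. This is enough, since Lemma~\ref{lem:rr} only involves a neighborhood of the divisor. We will always compare two families over the same map to $\cB$, and give them the same spare points. The spare points then cancel from both sides of each identity.

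\subsection{The Maslov class}
Let $\gamma$ be a loop in $\widehat\bP$ lying over an edge loop $\Lambda$ in $\cB$. It has a classical Maslov number $\mu^{\rm cl}(\gamma)$. It also defines a ${\rm Spin}^c$-structure $\ft_\gamma$ on the mapping torus $Z$ of $\Lambda$. A mapping torus has signature zero. So for the appropriate orientation of $Z$, the index theorem gives
\begin{equation}\label{eq:c1}
\ind(\gamma)=\tfrac18\,c_1(\ft_\gamma)^2[Z]\in\Z=KU^1(S^1).
\end{equation}

\begin{LEM}\label{lem:cl}
For every such loop, $\mu^{\rm cl}(\gamma)=2\ind(\gamma)$.
\end{LEM}

\begin{proof}
We first show that $c=\mu^{\rm cl}(\gamma)-2\ind(\gamma)$ depends only on $\Lambda$. Let $\gamma_0$ be another loop over $\Lambda$, lying in any component of the classical pathspace. Let $\Lambda$ pause for an interval of time at each vertex. The tori are connected, so after a homotopy $\gamma$ and $\gamma_0$ have the same endpoints except in the interiors of the pauses.

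Identify $\gamma^*TM$ with $\gamma_0^*TM$ over $S^1\times\partial I$, using the identity where the endpoints agree and the tangent framings during the pauses. This identification preserves the tangent spaces of the tori. So $\mu^{\rm cl}(\gamma)-\mu^{\rm cl}(\gamma_0)$ is twice the resulting class $[\gamma^*TM]-[\gamma_0^*TM]\in KU^1(S^1)$.

The proof of Proposition~\ref{prop:rel} identifies this class with $\ind(\gamma)-\ind(\gamma_0)$, as follows. During the pauses the diagram is constant, and the construction is unchanged. At the other times, $\ft_\gamma$ and $\ft_{\gamma_0}$ agree on both handlebodies, so the class in \eqref{eq:diff} is supported in the collar. The tubes then need not be embedded in $Y$. We take them to be abstract products, with $E$ trivial, and we use the same tubes for $\gamma$ and $\gamma_0$. These match the embedded tubes at the ends of the pauses, since the latter are also products and coincide for the two families. With spare points added, Step 3 applies without change.

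It remains to show that $c=0$. Traversing $\Lambda$ several times multiplies $c$ by the number of traversals. Since $Y$ has finitely many torsion ${\rm Spin}^c$-structures, we may assume that the monodromy preserves one of them, say $\s_0$. Choose $\gamma_0$ in the component of $\s_0$. Rationally, $c_1(\ft_{\gamma_0})$ vanishes on the fiber, so it is a product with the generator of $H^1(S^1)$. Its square is zero, and therefore $\ind(\gamma_0)=0$.

The classical group $\underline{\widehat{HF}}(Y,\s_0)$, with totally twisted coefficients, is relatively $\Z$-graded and is supported in finitely many degrees. It is nonzero. Otherwise $U$ would act bijectively on $\underline{HF}^-$, whose degrees are bounded above; then $\underline{HF}^-$ and $\underline{HF}^\infty$ would vanish, contradicting \cite[Thm.~10.12]{OS04}. Additional basepoints do not affect these properties. The continuation and stabilization maps around $\Lambda$ give an automorphism of this group which shifts degrees by $\pm\mu^{\rm cl}(\gamma_0)$. Hence $\mu^{\rm cl}(\gamma_0)=0$, and $c=0$.
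\end{proof}

\begin{LEM}\label{lem:dbl}
For a loop $\gamma$ in $\bP$, we have $\mu^{\rm cl}(\gamma)=2\langle\mu(\theta),\gamma\rangle$.
\end{LEM}

\begin{proof}
Doubling a loop of Lagrangian boundary conditions doubles its Maslov number, so a discrepancy can only arise at stabilizations. There the new summand is trivialized using the transversality of $(\T_\alpha,M^\tau)$ in the real theory, and of $(\T_\alpha,\T_\beta)$ in the classical theory. By the index formula of \cite[\S2.3]{GM25}, the discrepancy is $\sigma(\mathbf e)/2$, up to a universal sign. Here $\sigma(\mathbf e)$ is the Kashiwara--Wall index of the tangent spaces of the three Lagrangians at $\mathbf e$.

Let $\sigma(\cH)$ be the Kashiwara--Wall index of the three Lagrangian subspaces of $H_1(\Sigma;\R)$ given by the span of the $\alpha$-curves, the span of the $\beta$-curves, and the $\tau$-invariant classes. It is additive under connected sum, and it is unchanged along all edges other than stabilizations. For each of the three standard diagrams of $S^3$, the homological triple is isomorphic to the tangential triple at $\mathbf e$. This is clear in genus one, where the curves and the involution are linear. The genus two diagram is the sum of a linear classical diagram and its mirror image, so it holds there too. Thus a stabilization changes $\sigma(\cH)$ by $\sigma(\mathbf e)$, and the discrepancies sum to zero around a loop.
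\end{proof}

The two lemmas give $\mu(\theta)=\mu(\ind)$ on $\bP$.

\subsection{The second Stiefel--Whitney class}
To finish the proof of Proposition~\ref{prop:fam}, it suffices to show that $\eta\theta(\gamma)=\eta\ind(\gamma)$ for every map $\gamma:P\to\bP$ from a finite 2-complex.

The fibers of $\bP\to\cB$ are connected, so there is a section. Let $\gamma_0$ be the composite $P\to\cB\to\bP$. The classes $\theta(\gamma_0)$ and $\ind(\gamma_0)$ are pulled back from a graph, on which $KO^1$ is detected by $\mu$. So they are equal.

Write $\ft_\gamma=\ft_{\gamma_0}\otimes\cL$, and put $D=\gamma(0)$ and $D_0=\gamma_0(0)$. The Heegaard surfaces are the zero sets of a family of odd functions. These functions fail to be transverse to zero only inside the stabilization balls, where $\cL$ is trivialized. By property (c), $\eta(\ind(\gamma)-\ind(\gamma_0))$ is the pushforward of $[O(D)]-[O(D_0)]$ along $\Sigma^\circ$. By Lemma~\ref{lem:rr}, with spare points, it equals $D^*TM^\tau-D_0^*TM^\tau$. On the other hand, $\eta\theta$ is the class of $TM^\tau-T\T_\alpha$. Therefore
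\begin{equation}\label{eq:torus}
\eta\ind(\gamma)-\eta\theta(\gamma)=\gamma(-1)^*T\T_\alpha-\gamma_0(-1)^*T\T_\alpha\in KO(P).
\end{equation}

We claim that the right side vanishes. Over each vertex it is trivialized by the translation-invariant framing of $\T_\alpha$. These trivializations are compatible along a stabilization edge. Along any other edge the tori are identified by a diffeomorphism $h$, and in the invariant framings its derivative is a map $dh:\T_\alpha\to GL_d(\R)$. Since $P$ is 2-dimensional, it suffices to show that $dh$ is trivial on $\pi_1$, where we may assume $d\ge3$.

After composing with a linear diffeomorphism, $h$ is a self-map homotopic to the identity. Its mapping torus is homotopy equivalent to $T^{d+1}$, so it has $w_2=0$ by Wu's formula. The value of this $w_2$ on the torus swept out by a loop $a\subset\T_\alpha$ is $dh_*(a)\in\pi_1GL_d(\R)=\Z/2$. This proves the claim, and with it Proposition~\ref{prop:fam}. (Invariant Pin structures on the tori play a similar role in \cite{AM25}.) \qed

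\section{Proof of the main result}\label{sec:prf}

We first recall how the Floer theory depends on $\theta$. At a generator, the two Lagrangians are transverse, so $\theta$ takes its value in a contractible set. A path in $\bP$ between two generators therefore defines a linear Cauchy--Riemann operator on the strip. Its index and its determinant line are additive under concatenation.

The indices define the infinite cyclic cover of $\bP$ classified by $\mu(\theta)$. So each generator has a well-defined degree in $\J(\cH,\s)$. The orientations of the determinant lines define a central extension of the fundamental groupoid by $\pm1$. By \cite[Thm.~5.3 and its proof]{Bo26}, the class of this extension is $w_2(\theta)$. That proof involves only linear operators and their boundary conditions, so it also applies to strips along which the Lagrangians move.

Coherent orientation systems are the splittings of this extension, so their cohomology classes form the set $\cO(\cH,\s)$. More generally, a rigid holomorphic strip has a preferred orientation, and hence acts on any twisted coefficient system $N$. Summing these actions defines the differential of $\CFR(\cH,\s;N)$.

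For an isotopy, a handleslide or a change of analytic data, the bijections of \cite[\S5.3]{Bo26} are obtained by extending a grading or an orientation system over the continuation strips. For a stabilization, they are obtained by adding an invertible summand to the linear operator \cite[\S6]{Bo26}. In both cases, the bijection is parallel transport of $\J(\theta)$ or $\cM(\theta)$ along the corresponding edge of $\cB$. The chain maps and chain homotopies constructed there are sums over oriented strips, so they are defined with coefficients in any $N$. Thus each move induces a graded homotopy equivalence between the complexes whose coefficients correspond under parallel transport.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:fam}, the infinite cyclic covers of $\bP$ defined by $\theta$ and by $\ind$ are isomorphic. So are the two $B\Z/2$-bundles. Fix such isomorphisms and restrict them to the fiber over a vertex. Since $\cP(\cH,\s)\to\cT_\s$ is highly connected, we obtain bijections
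\[ \J(\cH,\s)\cong\J(\ind_\s),\qquad\cM(\cH,\s)\cong\cM(\ind_\s). \]
They preserve ranks, they respect the actions of $\Z$ and ${\rm Hom}(A,\Z/2)$, and they commute with parallel transport along every edge of $\cB$.

On the right-hand sides, parallel transport depends only on the bundle with fiber $\cY$. It is the identity along each Heegaard move, and it is the natural action of $\phi$ along the edge of a diffeomorphism $\phi$. This proves (i), and it gives the bijections in (ii). By \eqref{eq:formula}, $\J(\ind_\s)$ is a torsor over $\Z/m(\s)$. Part (iii) follows from (i) and the homotopy equivalences recalled above.

Finally, $m(\s)$ is even exactly when $F(x,x)=0$ for all $x$. The set $\cO(\cY,\s)$ is non-empty exactly when $w_2=Q$ vanishes, and it is then a torsor over ${\rm Hom}(A,\Z/2)$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section we calculate the action of diffeomorphisms and prove Theorem~\ref{thm:sharp}. Suppose that $\phi$ preserves $\s$, so that $\s$ extends to a relative real structure $\s_Z$ on the mapping torus $Z$. By Theorem~\ref{thm:main}(ii) and \eqref{eq:c1}, $\phi$ translates $\J(\cY,\s)$ by $\pm k$, where
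\[ k=\tfrac18\,c_1(\s_Z)^2[Z]. \]

Suppose also that $\phi$ preserves a map $u:Y\to U(1)$ representing $x\in A$. Twisting $\s_Z$ by the line bundle with clutching function $u$ gives a family of structures over a 2-torus. The surface $S=u^{-1}(-1)$ gives a class $[S]\in KO(S^1)$ of rank $\mu_\s(x)$. This class is the index bundle of the real Dirac operators on $S$, by the families index theorem \cite{AS71}. Lemma~\ref{lem:loc} and the Whitney formula show that on the 2-torus
\begin{equation}\label{eq:act}
w_2(\ind)=w_1([S])+k\,\mu_\s(x)\pmod2 .
\end{equation}
If $Q=0$ and $\phi$ acts trivially on $A$, then $\phi$ translates $\cO(\cY,\s)$ by a character of $A$. The value of this character on $x$ is the obstruction to extending a rank one system over the 2-torus, so it is given by \eqref{eq:act}.

\subsection{No preferred integral lift}
On $\C/\Z[i]\times\R$ consider the involutions
\[ \tau_0(z,t)=(\bar z+\tfrac12,-t),\qquad\tau_1(z,t)=(i\bar z,1-t). \]
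Let $Y$ be the quotient by $\tau_1\tau_0$, and let $\tau$ be induced by $\tau_0$. Then $Y$ is a flat torus bundle with $b_1=1$, and $C$ is the single circle $\{z=i\bar z,\ t=\frac12\}$. Put $w_1=(0,\frac12)$ and $n_1=\partial_t$. The group $A\cong\Z$ is generated by the class $x$ of $u=-e^{2\pi it}$, and $S$ is the fiber $t=0$. The structure $\s=\s_{\partial_t}$ is torsion, so $\mu_\s=0$ and $F=0$.

The map $\phi(z,t)=(-z,t)$ commutes with $\tau_0$ and $\tau_1$. It preserves $w_1$, $u$ and $\partial_t$, and hence also $\s$. The Dirac operator on $S$ is the operator $\bar\partial$ on functions. Its real kernel is spanned by $1$ and its real cokernel by $d\bar z$. The map $\phi$ acts by $+1$ on the first and by $-1$ on the second, so $w_1([S])=1$. By \eqref{eq:act}, $\phi$ exchanges the two elements of $\cO(\cY,\s)$. This proves Theorem~\ref{thm:sharp}(i).

\subsection{No preferred $\Z/2$-grading}
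Start with $S^3$ and the rotation by $\pi$ about a circle $C$. Add two $S^1\times S^2$ summands, formed by handles $h$ and $\tau h$ whose feet are disjoint from $C$. The quotient is $S^1\times S^2$ with a local unknot, as in \cite[\S8.1]{Bo26}. Let $S_h$ be the belt sphere of $h$, and let $K$ be a loop which runs once through $h$ and avoids $C$.

Here $F=0$, and $A\cong\Z$ is generated by the class $x$ dual to $S_h-\tau S_h$. The relative real ${\rm Spin}^c$-structures form a torsor over $\Z$, generated by the Real line bundle dual to $K-\tau K$. Exactly one of them is torsion. We call it $\s_0$; every diffeomorphism preserves it.

Choose a thin invariant solid torus in $S^3$ which encircles $C$ once and contains exactly one foot of each handle. Let $\phi$ be the Dehn twist along its boundary, in the direction of rotation about $C$. It commutes with $\tau$ and is the identity near $C$.

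The loop $\phi(K)$ differs from $K$ by a meridian of $C$. So $K\times[0,1]$ closes up to a surface $R\subset Z$ which meets the fixed set $C\times S^1$ once algebraically. Let $L$ be the line bundle dual to $R$, trivialized along $w_1\times S^1$. Extend $\s_0$ over $Z$, and let $\s_Z$ be its tensor product with the Real line bundle $L\otimes\overline{\tau^*L}$. The restriction $\s$ of $\s_Z$ to the fiber is preserved by $\phi$, and $\mu_\s(x)=2$.

Let $c_0$ be the first Chern class of the extension of $\s_0$. It satisfies $c_0^2=0$ and $\tau^*c_0=-c_0$. Hence
\[ k=\tfrac18\big(c_0+2(R-\tau R)\big)^2=c_0\cdot R+R\cdot R-R\cdot\tau R\equiv R\cdot\tau R\pmod 2, \]
because $c_0$ is characteristic. The points of $R\cap\tau R$ outside the fixed set come in pairs, so $R\cdot\tau R\equiv R\cdot(C\times S^1)\equiv1$; this is Arnold's lemma \cite{Ar71}. Thus $\phi$ exchanges the two elements of $\J(\cY,\s)$, which proves Theorem~\ref{thm:sharp}(ii). This is a statement about gradings of the complexes. We do not claim that the homology in this example is nonzero.

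\subsection{Rotating the normal direction}
Let $C$ be a knot and suppose that $Q=0$. Let $\phi_s$ be an equivariant isotopy supported in a small ball about $w_1$, which near $w_1$ is the rotation about $C$ by the angle $2\pi s$. Its time-one map $\phi$ is a diffeomorphism of $\cY$. A loop as in Theorem~\ref{thm:sharp}(iii) is given by the isotopy from $\cH$ to $\phi\cH$, followed by Heegaard moves back to $\cH$. So its monodromy is the action of $\phi$.

The isotopy identifies $Z$ with $S^1\times Y$, in such a way that $n_1$ makes a full turn. A relative real structure includes a real unit spinor at $w_1$ lying in a fixed eigenline of Clifford multiplication by $n_1$. A full turn changes the sign of this spinor. Therefore we may take $\s_Z=\s\otimes\ell$, where $\ell$ is the M\"obius bundle on $S^1$.

It follows that $k=0$ and $[S]=\mu_\s(x)\,\ell$ for each $x\in A$. By \eqref{eq:act}, $\phi$ translates $\cO(\cY,\s)$ by the character $x\mapsto\mu_\s(x)\equiv F(x,x)$. In the example with $Y'=\mathbb{RP}^3$ of \cite[\S8.2]{Bo26}, we have $A\cong\Z$, so $Q=0$, and this character is nonzero. This completes the proof of Theorem~\ref{thm:sharp}.

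\begin{thebibliography}{ABS64}
\bibitem[AM25]{AM25} M.~Abouzaid and C.~Manolescu, \emph{Canonical orientations in Heegaard Floer theory}, arXiv:2510.20062.
\bibitem[Ar71]{Ar71} V.~I.~Arnold, \emph{Distribution of ovals of the real plane algebraic curves, involutions of four-dimensional smooth manifolds, and the arithmetic of integer-valued quadratic forms}, Funct. Anal. Appl. 5 (1971).
\bibitem[At66]{At66} M.~F.~Atiyah, \emph{$K$-theory and reality}, Quart. J. Math. 17 (1966).
\bibitem[ABS64]{ABS64} M.~F.~Atiyah, R.~Bott and A.~Shapiro, \emph{Clifford modules}, Topology 3 (1964).
\bibitem[AH62]{AH62} M.~F.~Atiyah and F.~Hirzebruch, \emph{The Riemann--Roch theorem for analytic embeddings}, Topology 1 (1962).
\bibitem[AS71]{AS71} M.~F.~Atiyah and I.~M.~Singer, \emph{The index of elliptic operators V}, Ann. of Math. 93 (1971).
\bibitem[Ba25a]{Ba25a} D.~Baraglia, \emph{Exotic embedded surfaces and involutions from Real Seiberg--Witten theory}, arXiv:2504.00281.
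\bibitem[Ba25b]{Ba25b} D.~Baraglia, \emph{A Fourier--Mukai transform for $KR$ theory}, arXiv:2509.24284.
\bibitem[Bo26]{Bo26} C.~M.~Bonciocat, \emph{Real Heegaard Floer homology with integral coefficients}, arXiv:2608.15027.
\bibitem[GM25]{GM25} G.~Guth and C.~Manolescu, \emph{Real Heegaard Floer homology}, arXiv:2504.09034.
\bibitem[GM26]{GM26} G.~Guth and C.~Manolescu, \emph{Naturality in real Heegaard Floer theory}, arXiv:2608.00256.
\bibitem[HR17]{HR17} Y.~Huang and V.~G.~B.~Ramos, \emph{An absolute grading on Heegaard Floer homology by homotopy classes of oriented 2-plane fields}, J. Symplectic Geom. 15 (2017).
\bibitem[KM07]{KM07} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.
\bibitem[La19]{La19} T.~Large, \emph{Equivariant Floer theory and double covers of three-manifolds}, arXiv:1910.12119.
\bibitem[LM26]{LM26} J.~Li and C.~Manolescu, \emph{Absolute mod-two gradings on framed real monopole Floer homology}, arXiv:2611.10927.
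\bibitem[OS04]{OS04} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004).
\bibitem[Pe08]{Pe08} T.~Perutz, \emph{Hamiltonian handleslides for Heegaard Floer homology}, Proceedings of G\"okova Geometry-Topology Conference 2007 (2008).
\bibitem[Re19]{Re19} S.~Rezchikov, \emph{Floer homology via twisted loop spaces}, arXiv:1909.01325.
\bibitem[Sr26]{Sr26} E.~Srivastava, \emph{Absolute $\Z/2$ gradings in real Heegaard Floer homology}, arXiv:2602.21385.
\end{thebibliography}

\end{document}
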